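\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal E}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ep}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\title{Right-angled circle patterns and the fastest mixing\\ Markov chains on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotically optimal constants in the eigenvalue bounds of Spielman--Teng for planar graphs and of Kelner for graphs of large genus. Consider a Markov chain on a graph with $n$ vertices whose jump rates are symmetric and sum to at most one at each vertex. If the graph is planar, we show that the spectral gap is at most $(4\pi/\sqrt3+o(1))/n$, improving on the Spielman--Teng bound $8/n$. If the graph has genus $g\to\infty$, the gap is at most $(\pi/\sqrt{12}+o(1))\,g/n$. Both constants are attained in the limit by unweighted graphs of maximum degree six.

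We also show that for $n\ge g$ the $\ep$-mixing time is at least $(1-\ep-o(1))\frac{\sqrt3}{2\pi}\frac{n\log g}{g}$. This exceeds the bound coming from the spectral gap by a factor of order $\log g$, and it is optimal apart from the factor $1-\ep$.

The proofs represent the graph by circles which cross at right angles. The main estimate bounds the density of such a pattern, on the sphere or on a hyperbolic surface, in terms of the density of the regular pattern on the triangular lattice.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

A \emph{network} is, for us, a finite simple graph $G=(V,E)$ with $n\ge2$ vertices, together with symmetric conductances $c_{xy}\ge0$ on its edges which satisfy
\begin{equation}\label{eqn-budget}
\sum_{y\sim x}c_{xy}\le1,\qquad\forall x\in V.
\end{equation}
It defines a continuous-time Markov chain which jumps from $x$ to $y$ at rate $c_{xy}$ and preserves the uniform measure. An unweighted graph of maximum degree $\Delta$ becomes a network on setting $c_{xy}=1/\Delta$. Choosing the conductances on a given graph so as to maximize the spectral gap is the \emph{fastest mixing Markov chain} problem of Boyd, Diaconis and Xiao~\cite{bdx}.

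Topology limits how quickly such a chain can mix. Spielman and Teng~\cite{st} showed that the gap of a planar graph is at most $8/n$, and Kelner~\cite{kelner} showed that it is $O(g/n)$ for bounded-degree graphs of genus $g$. These results underlie the analysis of spectral partitioning. They have the correct order, but they leave open what the best constants are and which graphs are extremal. For the mixing time they give a lower bound of order $n/g$.

In this paper we determine the best constant for the gap, for planar networks as $n\to\infty$ (Theorem~\ref{thm-planar}) and for networks of genus $g$ as $g\to\infty$ (Theorem~\ref{thm-gap}). We also show that the smallest possible mixing time has order $(n/g)\log g$, and we find its constant up to a factor $1-\ep$, where $\ep$ is the total variation threshold (Theorem~\ref{thm-mix}). In each case there are asymptotically extremal graphs made from the triangular lattice.

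The proof in~\cite{st} uses a packing of tangent disks and bounds their total area by the area of the sphere. This is wasteful when the disks have equal size, but it cannot be improved for general packings, whose density can be arbitrarily close to one. We use circles which cross at right angles instead. In the plane, an edge then has squared length exactly $R_x^2+R_y^2$, where $R_x,R_y$ are the two radii, and this matches the constraint~\eqref{eqn-budget}. Moreover, the density of such a pattern is largest when the radii are equal, by the concavity of $\varphi\cot\varphi$. Two things remain to be done. The density bound has to be extended to large circles on curved surfaces, and we have to deal with graphs which admit no right-angled pattern.

The remainder of this section gives background and states the results. Section~\ref{sec-triangle} proves the density bounds. Section~\ref{sec-geometric} applies them, first in the planar case and then in large genus, and constructs the extremal graphs. Section~\ref{sec-questions} lists some questions which we do not resolve.

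\subsection{Background and context}

\subsubsection{Eigenvalues and mixing times of embedded graphs}

The Spielman--Teng theorem says that the second Laplacian eigenvalue of a planar graph of maximum degree $\Delta$ is at most $8\Delta/n$. The same proof gives the bound $8/n$ for planar networks. It is a discrete form of Hersch's inequality for the sphere~\cite{hersch}, and Kelner's theorem is a discrete form of the Yang--Yau inequality~\cite{yy}. Later work treats higher eigenvalues, general degrees and excluded minors~\cite{blr,klpt,acs}, as well as optimally weighted graphs~\cite{sj}. The planar bound, still with the constant $8$, is also the input to recent work of Benjamini on recurrence and cover times~\cite{benjamini}. To our knowledge, neither the constant $8$ nor the order $n/g$ in the lower bound for the mixing time has been improved before.

In the opposite direction, Golubev and Kamber~\cite{gk}, following work of Lubetzky and Peres on Ramanujan graphs~\cite{lp}, showed that a nearly optimal spectral gap makes Brownian motion on a hyperbolic surface mix as fast as volume growth permits. Surfaces with nearly optimal gap were first constructed by Hide and Magee~\cite{hm}. We will use the following theorem of Magee, Puder and van Handel.

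\begin{thm}[\cite{mpvh}]\label{thm-covers}
Fix a closed orientable hyperbolic surface and $\delta>0$. With probability tending to one as $m\to\infty$, a uniformly random cover of degree $m$ has the same Laplace eigenvalues in $[0,1/4-\delta]$ as the base, counted with multiplicity.
\end{thm}

\subsubsection{Circle patterns}

Let $\Phi\in(\pi/3,\pi/2]$. A \emph{$\Phi$-triangle with radii $R_1,R_2,R_3$} is the triangle formed by the centers of three circles with these radii which cross pairwise at angle $\Phi$. On the unit sphere (where we require $R_i\le\pi/2$) and in the hyperbolic plane, respectively, its side lengths are given by
\begin{align}
\cos d_{ij}&=\cos R_i\cos R_j-\sin R_i\sin R_j\cos\Phi,\label{eqn-sph-side}\\
\cosh d_{ij}&=\cosh R_i\cosh R_j+\sinh R_i\sinh R_j\cos\Phi.\label{eqn-hyp-side}
\end{align}
All triangulations in the next two statements are simplicial. The statements are special cases of theorems of Andreev and Thurston. The usual conditions on $4$-cycles hold automatically because $\Phi<\pi/2$.

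\begin{thm}[\cite{andreev,rhd}]\label{thm-andreev}
Let $T$ be a triangulation of the sphere with more than four vertices in which every $3$-cycle bounds a face, and let $\Phi\in(\pi/3,\pi/2)$. There is a compact convex polyhedron in $\HH^3$ which is combinatorially dual to $T$ and has all dihedral angles equal to $\Phi$.
\end{thm}

We will also use the standard fact that the Gram matrix of the outward face normals of a polyhedron with non-obtuse dihedral angles has non-positive off-diagonal entries~\cite{vinberg}.

\begin{thm}[{\cite[Chapter 13]{thurston}, \cite{cl}}]\label{thm-thurston}
Let $T$ be a triangulation of a closed orientable surface of genus at least two in which every contractible $3$-cycle bounds a face, and let $\Phi\in(\pi/3,\pi/2)$. There are a hyperbolic metric on the surface and radii $R_x>0$, indexed by the vertices, for which the faces of $T$ are $\Phi$-triangles with these radii.
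\end{thm}

Finally, we will use Koebe's theorem that the vertices of a finite simple planar graph can be represented by disks with disjoint interiors, with adjacent vertices corresponding to tangent disks.

\subsection{Basic notation}

Throughout the paper,
\[
\kappa:=\pi/\sqrt3=1.8137\ldots
\]
The letter $C$ denotes a universal constant which may change from line to line, and $o_g(1)$ is a quantity which tends to zero as $g\to\infty$. A graph has \emph{genus at most $g$} if it embeds in the closed orientable surface of genus $g$. On a surface, $B(z,r)$ is the closed ball of radius $r$.

For a function $f$ from $V$ to a Hilbert space, we write $\bar f$ for its mean and set
\[
\cE(f):=\sum_{xy\in E}c_{xy}|f(x)-f(y)|^2,\qquad Lf(x):=\sum_{y\sim x}c_{xy}(f(x)-f(y)).
\]
The \emph{spectral gap} $\lambda$ is the second smallest eigenvalue of $L$. Equivalently, it is the best constant in
\begin{equation}\label{eqn-poincare}
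\lambda\sum_{x\in V}|f(x)-\bar f|^2\le\cE(f).
\end{equation}
By~\eqref{eqn-budget}, $\lambda\le2$. For $\ep\in(0,1)$, the \emph{mixing time} $\tmix(\ep)$ is the first time at which the chain with generator $-L$ is within total variation distance $\ep$ of the uniform measure, from every starting point.

\subsection{Main results}

In the following statements, graphs of maximum degree six carry the conductances $1/6$.

\begin{thm}\label{thm-planar}
Every planar network with $n\ge8$ vertices satisfies
\[
\lambda\le\frac{4\kappa}{n-4\kappa},\qquad 4\kappa=\frac{4\pi}{\sqrt3}=7.255\ldots
\]
Moreover, there is a sequence of planar graphs of maximum degree six along which $n\to\infty$ and $n\lambda\to4\kappa$.
\end{thm}

Thus the bound $8\Delta/n$ for unweighted planar graphs can be replaced by $(4\pi/\sqrt3+o(1))\Delta/n$, and no smaller constant works for all $\Delta$. Our second result is the analogue in large genus.

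\begin{thm}\label{thm-gap}
The supremum of $n\lambda$ over all networks of genus at most $g$ is
\[
(1+o_g(1))\,\frac{\kappa g}{2}=(1+o_g(1))\,\frac{\pi g}{\sqrt{12}}.
\]
The same is true of the supremum over graphs of maximum degree six.
\end{thm}

The mixing time obeys a stronger lower bound than the relaxation time $1/\lambda$. Set
\[
t_*:=\frac{n\log g}{2\kappa g}=\frac{\sqrt3}{2\pi}\cdot\frac{n\log g}{g}.
\]

\begin{thm}\label{thm-mix}
Fix $\ep\in(0,1)$. Uniformly over networks of genus at most $g$ with $n\ge g$ vertices,
\[
\tmix(\ep)\ge(1-\ep-o_g(1))\,t_*.
\]
For each large $g$ there are arbitrarily large graphs of genus at most $g$ and maximum degree six with $\tmix(\ep)\le(1+o_g(1))\,t_*$.
\end{thm}

The lower bound is not caused by exceptional starting points: we prove it for the total variation distance averaged over the starting point.

\section{Comparing disks with triangles}\label{sec-triangle}

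This section contains the estimate from which the constant $\kappa$ arises. As in the classical density bounds of Fejes T\'oth~\cite{ft}, we compare each triangle with the three circular sectors at its corners.

\begin{prop}\label{prop-triangle}
Consider a $\pi/2$-triangle with radii $R_i$, angles $\theta_i$ and area $A$. Then
\begin{align}
\sum_{i=1}^3\theta_i\sin^2R_i&\le2\kappa A&&\text{in the spherical case,}\label{eqn-sph}\\
\sum_{i=1}^3\theta_i(\cosh R_i-1)&\le\kappa A&&\text{in the hyperbolic case.}\label{eqn-hyp}
\end{align}
\end{prop}

Both inequalities become equalities in the limit of small equilateral triangles. We will deduce them from their Euclidean counterpart. Below, $\{i,j,k\}=\{1,2,3\}$.

\begin{lem}\label{lem-euclid}
Let $p_1,p_2,p_3>0$ and $e_2=p_1p_2+p_2p_3+p_3p_1$. The angles $\varphi_i$ of the Euclidean triangle with side lengths $d_{ij}=\sqrt{p_i+p_j}$ satisfy
\[
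\cos\varphi_i=\frac{p_i}{\sqrt{(p_i+p_j)(p_i+p_k)}},\qquad\cot\varphi_i=\frac{p_i}{\sqrt{e_2}},\qquad\sum_i\varphi_i\cot\varphi_i\le\kappa.
\]
\end{lem}
\begin{proof}
The identities follow from the law of cosines. The second derivative of $\varphi\cot\varphi$ is $2(\varphi\cot\varphi-1)/\sin^2\varphi<0$, so the sum is at most $\pi\cot(\pi/3)=\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-triangle} in the spherical case]
Put $a_i=\cos R_i$ and $s_i=\sin^2R_i$, and order the vertices so that $s_1\ge s_2\ge s_3$. Let $e_2$ and $\varphi_i$ be as in Lemma~\ref{lem-euclid} with $p_i=s_i$. Put $e_3=s_1s_2s_3$ and $\sigma=s_1+s_2$. Since $\cos d_{ij}=a_ia_j$, the Gram determinant of the three vertices is
\[
D=1-\sum_{i<j}a_i^2a_j^2+2a_1^2a_2^2a_3^2=e_2-2e_3.
\]
The law of cosines and Euler's formula for the area give
\begin{equation}\label{eqn-sph-trig}
\cot\theta_i=\frac{a_ja_ks_i}{\sqrt D},\qquad\cot\frac A2=\frac{1+\sum_{i<j}a_ia_j}{\sqrt D},\qquad\sin^2\frac A2=\frac{D}{2\prod_{i<j}(1+a_ia_j)}.
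\end{equation}

We first compare the angles $\theta_i$ and $\varphi_i$. Since $e_2/e_3\ge3/s_1$, we have $a_1^2a_2^2\le1-s_1\le D/e_2$. Hence $\cot\theta_3\le\cot\varphi_3$, that is, $\theta_3\ge\varphi_3$. Replacing the first vertex by its antipode produces a triangle of area $2\theta_1-A$. Euler's formula for this triangle reads
\[
\cot\Big(\theta_1-\frac A2\Big)=\frac{1+a_2a_3-a_1a_2-a_1a_3}{\sqrt D}=\frac{s_1+(a_2-a_1)(a_3-a_1)}{\sqrt D}\ge\frac{s_1}{\sqrt{e_2}},
\]
so $\theta_1-\varphi_1\le A/2$. The differences $\theta_i-\varphi_i$ sum to $A$. Therefore, by Lemma~\ref{lem-euclid},
\begin{align}
\sum_i\theta_is_i&=\sum_i\varphi_is_i+As_2+(\theta_1-\varphi_1)(s_1-s_2)-(\theta_3-\varphi_3)(s_2-s_3)\notag\\
&\le\kappa\sqrt{e_2}+A\sigma/2.\label{eqn-sph-step}
\end{align}

We next compare $\sqrt{e_2}$ with $A$. Let $x=(s_1+s_2+2s_3)/8\in[\sigma/8,1/2]$. By Cauchy--Schwarz, $8x\,e_2/e_3\ge(2+\sqrt2)^2>128/11$, so $D/e_2\ge1-11x/8$. Also $(1+a_ia_j)/2\le1-(s_i+s_j)/4$. Using $A\ge2\sin(A/2)$ and~\eqref{eqn-sph-trig}, we get
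\[
\frac{e_2}{4A^2}\le\frac{e_2}{D}\prod_{i<j}\Big(1-\frac{s_i+s_j}{4}\Big)\le\Big(1-\frac\sigma4\Big)\frac{(1-x)^2}{1-11x/8}.
\]
For $0\le x\le4/7$ we have $(1-x)^2\le(1-11x/8)(1-x/4)$. So the right side is at most $(1-\sigma/4)(1-\sigma/32)\le(1-9\sigma/64)^2$. Inserting this into~\eqref{eqn-sph-step} gives
\[
\sum_i\theta_is_i\le2\kappa A-\Big(\frac{9\kappa}{32}-\frac12\Big)A\sigma,
\]
and~\eqref{eqn-sph} follows because $\kappa>16/9$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-triangle} in the hyperbolic case]
This time we apply Lemma~\ref{lem-euclid} with $p_i=\tanh^2(R_i/2)$. Then $\cosh R_i=(1+p_i)/(1-p_i)$, and~\eqref{eqn-hyp-side} gives
\[
\sinh^2\frac{d_{ij}}2=\frac{p_i+p_j}{(1-p_i)(1-p_j)},\qquad\cosh^2\frac{d_{ij}}2=\frac{1+p_ip_j}{(1-p_i)(1-p_j)}.
\]
By the hyperbolic law of cosines,
\[
\cos\theta_i=\frac{(1+p_j)(1+p_k)}{\sqrt{(1+p_ip_j)(1+p_ip_k)}}\cos\varphi_i\ge\cos\varphi_i,
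\]
so $\theta_i\le\varphi_i$. The standard area formulas
\[
\sin\frac A2=\frac{\sinh(d_{ij}/2)\sinh(d_{ik}/2)}{\cosh(d_{jk}/2)}\sin\theta_i,\qquad\cos\frac A2=\frac{1+\sum_{i<j}\cosh d_{ij}}{4\prod_{i<j}\cosh(d_{ij}/2)}
\]
become
\begin{equation}\label{eqn-hyp-trig}
(\cosh R_i-1)\sin\theta_i=2\sin\frac A2\,\cos\varphi_i\sqrt{1+p_jp_k},\qquad\cos\frac A2=\frac{1-p_1p_2p_3}{\prod_{i<j}\sqrt{1+p_ip_j}}.
\end{equation}

Let $h_i=\varphi_i\cot\varphi_i$ and $m=(p_1p_2p_3)^{1/3}\in(0,1)$. We have $\sum_ih_i\le\kappa$. Since $e_2\ge3m^2$, we also have $\sum_ih_ip_jp_k=\pi m^3/\sqrt{e_2}\le\kappa m^2$. The function $\theta/\sin\theta$ is increasing, so~\eqref{eqn-hyp-trig} and Cauchy--Schwarz give
\[
\sum_i\theta_i(\cosh R_i-1)\le2\sin\frac A2\sum_ih_i\sqrt{1+p_jp_k}\le2\kappa\sqrt{1+m^2}\,\sin\frac A2.
\]
It remains to show that $\sin(A/2)\le qA/2$, where $q=(1+m^2)^{-1/2}\in(2^{-1/2},1)$. Since $\prod_{i<j}(1+p_ip_j)\ge(1+m^2)^3$, the second identity in~\eqref{eqn-hyp-trig} gives
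\[
\cos\frac A2\le q^3(1-m^3)=q^3-(1-q^2)^{3/2}\le3q-2.
\]
The last inequality is equivalent to $(2+q)\sqrt{1-q}\le(1+q)^{3/2}$. In our range of $q$, the left side of this is less than $2$ and the right side is greater than $2$. We conclude by the Cusa--Huygens inequality $\sin y\le y(2+\cos y)/3$, applied with $y=A/2$.
\end{proof}

Theorems~\ref{thm-andreev} and~\ref{thm-thurston} require $\Phi<\pi/2$, so we record an approximate version.

\begin{lem}\label{lem-approx}
Fix $\delta>0$ and $R_*<\infty$. If $\Phi$ is close enough to $\pi/2$, then~\eqref{eqn-sph} and~\eqref{eqn-hyp} hold up to an additive error $\delta$ for all $\Phi$-triangles with radii at most $R_*$.
\end{lem}
\begin{proof}
Otherwise there are counterexamples with $\Phi\to\pi/2$ and convergent radii. If at most one radius tends to zero, the triangles converge to a non-degenerate triangle. This is also the limit of the $\pi/2$-triangles with the same radii, which contradicts Proposition~\ref{prop-triangle}. If two radii tend to zero, then either the third radius or the angle at the third vertex tends to zero. So the left side of the inequality tends to zero, which is again a contradiction.
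\end{proof}

\section{Geometric arguments}\label{sec-geometric}

Sections~\ref{sec-planar} and~\ref{sec-genus} prove the bounds which hold for all networks, and Section~\ref{sec-extremal} gives the examples. The three subsections can be read independently.

\subsection{Planar networks}\label{sec-planar}

As in~\cite{hersch,st}, we test~\eqref{eqn-poincare} with a function taking values in $\mathbb R^3$, centered by a M\"obius transformation. The vertices which are cut off by a $3$-cycle receive no circle, and will be sent to a single point of the sphere.

\begin{proof}[Proof of the inequality in Theorem~\ref{thm-planar}]
Since $\lambda\le2$, we may assume that $n\ge11$. By adding edges of conductance zero, we may assume that $G$ is a triangulation of the sphere.
\medskip

\noindent\textit{Step 1: separating $3$-cycles.} Suppose some $3$-cycle has $m_1$ and $m_2$ vertices strictly on its two sides, with $m_1,m_2\ge(n-3)/8$. Let $f$ be $1$ on one side, $-1$ on the other, and $0$ on the cycle. Then $\cE(f)\le3$ and
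\[
\sum_x|f(x)-\bar f|^2\ge\frac{4m_1m_2}{m_1+m_2}\ge\frac7{16}(n-3).
\]
So $\lambda\le48/(7(n-3))$, which suffices.

We may therefore assume that each $3$-cycle has a \emph{small side}, containing fewer than $(n-3)/8$ vertices of $G$. As long as some $3$-cycle has vertices remaining on both sides, remove the vertices on its small side. We end with a triangulation $T$ in which every $3$-cycle bounds a face and each face contains fewer than $(n-3)/8$ removed vertices. Since $n\ge11$, $T$ has more than four vertices.
\medskip

\noindent\textit{Step 2: the test function.} Take $\Phi<\pi/2$ close to $\pi/2$ and let $P$ be the polyhedron from Theorem~\ref{thm-andreev}. For a vertex $x$ of $T$, let $\Pi_x$ be the plane of the corresponding face of $P$. For a removed vertex $y$, let $p_y$ be the vertex of $P$ dual to the face of $T$ which contains $y$. Let $o$ be a minimizer over $P$ of
\[
F(o):=\sum_{x\in T}\log\cosh d(o,\Pi_x)+\sum_{y\notin T}d(o,p_y).
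\]
We use the Klein model with $o$ at the origin. Then $P=\{\xi:\la\xi,z_x\ra\le a_x\ \forall x\in T\}$, where the $z_x$ are unit vectors and $a_x=\tanh d(o,\Pi_x)\in[0,1)$. Put $s_x=1-a_x^2$ and $S=\sum_{x\in T}s_x$. The entries of the Gram matrix of $P$ are $(\la z_x,z_y\ra-a_xa_y)/\sqrt{s_xs_y}$. Hence for distinct $x,y\in T$,
\begin{equation}\label{eqn-gram}
\la z_x,z_y\ra\le a_xa_y,\qquad\text{and}\qquad\la z_x,z_y\ra=a_xa_y-\sqrt{s_xs_y}\cos\Phi\quad\text{if }x\sim y.
\end{equation}
The Euclidean normal cones at the vertices of $P$ therefore tile the unit sphere by $\Phi$-triangles, with vertices $z_x$ and radii $\arccos a_x$. The angles at each $z_x$ sum to $2\pi$. Summing Lemma~\ref{lem-approx} over the triangles gives
\begin{equation}\label{eqn-S}
S\le4\kappa+o(1)\qquad\text{as }\Phi\to\pi/2.
\end{equation}
In particular, we may assume that $S<8$.

Set $f(x)=a_xz_x$ for $x\in T$, and $f(y)=p_y/|p_y|$ for removed vertices $y$ with $p_y\ne o$. Let $m$ be the number of removed vertices with $p_y=o$, and let $W$ be the sum of the $n-m$ values of $f$ just defined.
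\medskip

\noindent\textit{Step 3: $m=0$ and $W=0$.} The tangent cone of $P$ at $o$ is
\[
\mathcal C=\{\xi:\la\xi,z_x\ra\le0\text{ whenever }a_x=0\}.
\]
By~\eqref{eqn-gram}, and since $p_y\in P$, every value of $f$ lies in $\mathcal C$. Hence $W\in\mathcal C$. The one-sided derivative of $F$ at $o$ along $W$ is $-|W|^2+m|W|$, so minimality gives $|W|\le m$.

Suppose $m>0$. Then $o$ is a vertex of $P$, and $\mathcal C$ is spanned by three unit vectors whose pairwise inner products equal $\cos\Phi/(1-\cos\Phi)\ge0$. The unit vector $\xi_0$ in the direction of their sum satisfies $\la\xi,\xi_0\ra\ge|\xi|/\sqrt3$ for all $\xi\in\mathcal C$. Since $|f(x)|\ge1-s_x$ for $x\in T$, we get $m\ge|W|\ge(n-m-S)/\sqrt3$. Thus $n-8<3m<3(n-3)/8$, which is impossible for $n\ge11$. So $m=0$, the function $f$ is defined on all of $V$, and $\bar f=0$.
\medskip

\noindent\textit{Step 4: the energy.} For adjacent $x,y\in T$, \eqref{eqn-gram} gives
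\[
|f(x)-f(y)|^2=a_x^2s_y+a_y^2s_x+2a_xa_y\sqrt{s_xs_y}\cos\Phi\le(1+\cos\Phi)(s_x+s_y).
\]
If $x\in T$ is adjacent to a removed vertex $y$, then $p_y\in\Pi_x$. So $\la f(y),z_x\ra\ge a_x$, and $|f(x)-f(y)|^2\le1-a_x^2=s_x$. Two adjacent removed vertices have the same image. By~\eqref{eqn-budget}, $\cE(f)\le(1+\cos\Phi)S$. Since $\sum_x|f(x)|^2=n-S$, we obtain
\[
\lambda\le\frac{(1+\cos\Phi)S}{n-S}.
\]
Now let $\Phi\to\pi/2$ and use~\eqref{eqn-S}.
\end{proof}

\subsection{Networks of large genus}\label{sec-genus}

\subsubsection{Embedding into a hyperbolic surface}

In the hyperbolic setting, the role of squared distance is played by
\[
\psi(r):=2\log\cosh(r/2)=\log\frac{1+\cosh r}{2}.
\]
Note that $\psi(r)\ge r-2$ and $\psi''(r)+\psi'(r)\coth r=1$. The latter says that $\psi$, viewed as a radial function on $\HH^2$, has Laplacian one.

\begin{prop}\label{prop-embed}
Let $g\ge2$. For each network of genus at most $g$ there are a closed hyperbolic surface $\Sigma$ and distinct points $z_x\in\Sigma$, $x\in V$, with the following properties.
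\begin{enumerate}
\item $\sum_{xy\in E}c_{xy}\,\psi(d(z_x,z_y))\le\kappa g$.\label{item-energy}
\item For all $z\in\Sigma$ and $\rho\in(0,1]$, the function $f_{z,\rho}(x):=\min\{1,(2-d(z,z_x)/\rho)_+\}$ satisfies $\cE(f_{z,\rho})\le C$.\label{item-cutoff}
\end{enumerate}
\end{prop}
\begin{proof}
Extend $G$ to a simplicial triangulation of the surface of genus $g$ by adding vertices and edges. The new edges get conductance zero. As long as some contractible $3$-cycle does not bound a face, remove the vertices inside the disk which it bounds. Apply Theorem~\ref{thm-thurston} to the resulting triangulation $T$, with $\Phi$ close to $\pi/2$. This gives $\Sigma$ and disks $D_x=B(z_x,R_x)$ for $x\in T$.

We claim that in a $\Phi$-triangle with vertices $z_1,z_2,z_3$, the side opposite $z_1$ is at distance at least $R_1$ from $z_1$. In the hyperboloid model, a point of this side has the form $y=\alpha z_2+\beta z_3$ with $\alpha,\beta\ge0$. By~\eqref{eqn-hyp-side},
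\[
1=\alpha^2+\beta^2+2\alpha\beta\cosh d_{23}\le(\alpha\cosh R_2+\beta\cosh R_3)^2,
\]
and hence $\cosh d(z_1,y)\ge\cosh R_1(\alpha\cosh R_2+\beta\cosh R_3)\ge\cosh R_1$. This proves the claim.

It follows that the interior of $D_x$ is an embedded hyperbolic disk contained in the open star of $x$. So no point is interior to more than three of the disks. Comparing areas also shows that the radii are bounded in terms of $g$ alone.

Put $w_x=(\cosh R_x-1)/2$. The area of $\Sigma$ is $4\pi(g-1)$, so summing Lemma~\ref{lem-approx} over the faces gives
\begin{equation}\label{eqn-w}
\sum_{x\in T}w_x\le\kappa(g-1)+o(1)\qquad\text{as }\Phi\to\pi/2.
\end{equation}
Moreover,
\[
\frac{1+\cosh R_x\cosh R_y}2=1+w_x+w_y+2w_xw_y\le e^{w_x+w_y},
\]
so $\psi(d(z_x,z_y))\le w_x+w_y+o(1)$ for each edge $xy$ of $T$.

We now place the removed vertices. The three disks at the corners of a face have a common interior point. To see this, lift them to the Poincar\'e disk and consider the corresponding half-spaces of $\HH^3$. Their Gram matrix is positive definite because $\cos\Phi<1/2$. So the three boundary planes meet in a point, and some ray from this point enters all three open half-spaces.

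Inside the common interior of the three disks, place a very small Koebe packing of the graph induced by the vertices removed from the face. Choose these packings disjoint from one another and from the points $z_x$, $x\in T$. This defines disks $D_y=B(z_y,R_y)$ for the removed vertices. If $x\in T$ is adjacent to a removed vertex $y$, then $\psi(d(z_x,z_y))\le\psi(R_x)\le w_x$. Edges between removed vertices are as short as we wish. Condition~\ref{item-energy} now follows from~\eqref{eqn-budget} and~\eqref{eqn-w}.

For condition~\ref{item-cutoff}, note that the disks of adjacent vertices intersect. Hence $|f_{z,\rho}(x)-f_{z,\rho}(y)|\le\omega_x+\omega_y$ for $x\sim y$, where $\omega_x=\min\{1,R_x/\rho\}$ if $D_x$ meets $B(z,2\rho)$ and $\omega_x=0$ otherwise. By~\eqref{eqn-budget}, $\cE(f_{z,\rho})\le2\sum_x\omega_x^2$. Each $D_x$ which meets $B(z,2\rho)$ contains a disk of radius $\rho\omega_x$ lying in $B(z,4\rho)$. No point is interior to more than four of the disks $D_x$, and $B(z,4\rho)$ has area at most $C\rho^2$. So $\sum_x\omega_x^2\le C$.
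\end{proof}

For the rest of Section~\ref{sec-genus} we identify $x$ with $z_x$, and we let $\mu$ be the uniform probability measure on $V\subset\Sigma$. Nothing prevents $\mu$ from concentrating in a small part of $\Sigma$. We handle this with a smallest-ball argument which is familiar from geometric separator theorems~\cite{sw}.

\begin{lem}\label{lem-split}
There is a universal $b\in(0,1/2]$ with the following property. Let $U\subset V$ lie in a ball of radius one and suppose that $b\mu(U)>1/n$. Then there are $z\in\Sigma$ and $\rho\in(0,1]$ such that
\[
\mu(U\cap B(z,\rho))\ge b\mu(U)\qquad\text{and}\qquad\mu(U\setminus B(z,2\rho))\ge\mu(U)/2.
\]
\end{lem}
\begin{proof}
By lifting to $\HH^2$, there is a universal $N$ such that for $\rho\le1$ each ball of radius $2\rho$ is covered by $N$ balls of radius $\rho/2$. Let $b=1/(2N)$. Take the smallest $\rho\in\{1,1/2,1/4,\dots\}$ for which the first inequality holds for some $z$. It exists because $b\mu(U)>1/n$. By minimality, $\mu(U\cap B(z,2\rho))\le Nb\mu(U)=\mu(U)/2$.
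\end{proof}

\subsubsection{The spectral gap}

We use Cheng's radial test functions~\cite{cheng}, centered at all points of $\Sigma$ at once. This gives a map into the unit sphere of an $L^2$ space, of the kind used by Besson, Courtois and Gallot~\cite{bcg}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm-gap}]
Since $\lambda\le2$, we may assume that $n\ge g/3$. Fix $\delta\in(0,1)$. The bottom of the spectrum of $\HH^2$ is $1/4$. So there is a smooth radial function $u$, supported in a ball of some radius $R=R(\delta)$, with $\|u\|_2=1$ and $\Lambda:=\|\nabla u\|_2^2\le1/4+\delta$.

Let $u_z$ be its translate centered at $z\in\HH^2$, and write $\la u_z,u_{z'}\ra=K(d(z,z'))$. The Laplacian of this expression in $z$ is $-\la\nabla u_z,\nabla u_{z'}\ra\ge-\Lambda$. Thus $K-1+\Lambda\psi$ is a radial subharmonic function which vanishes at the center. Consequently
\begin{equation}\label{eqn-K}
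1-K(r)\le\Lambda\psi(r),\qquad\forall r\ge0.
\end{equation}

For $x\in V$, choose a lift $\wt x\in\HH^2$ and define a unit vector $F_x\in L^2(\Sigma)$ by
\[
F_x(y)=\Big(\sum_{\wt y}u_{\wt x}(\wt y)^2\Big)^{1/2},
\]
where the sum is over the lifts of $y$. This does not depend on the choice of $\wt x$. By Cauchy--Schwarz, $\la F_x,F_{x'}\ra\ge K(d(x,x'))$. So~\eqref{eqn-K} and condition~\ref{item-energy} of Proposition~\ref{prop-embed} give $\cE(F)\le2\Lambda\kappa g$. Also $\la F_x,F_{x'}\ra=0$ when $d(x,x')>2R$, so $\|\bar F\|^2\le\max_x\mu(B(x,2R))$. If this maximum is at most $\delta$, then~\eqref{eqn-poincare} gives
\[
n\lambda\le\frac{2(1/4+\delta)\kappa g}{1-\delta}.
\]
Otherwise some ball of radius one has mass at least $\delta'$, where $\delta'>0$ depends only on $\delta$. For large $g$, Lemma~\ref{lem-split} then provides a function $f_{z,\rho}$ which takes each of the values $0$ and $1$ on a set of mass at least $b\delta'$. By condition~\ref{item-cutoff} and~\eqref{eqn-poincare}, $n\lambda\le C/\delta'$. Letting $g\to\infty$ and then $\delta\to0$ completes the proof.
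\end{proof}

\subsubsection{The mixing time}

Let $X$ be the chain started from $\mu$. We first bound the distance which it travels in $\Sigma$. The argument is the equivariant Markov type inequality for Hilbert space (see~\cite{np}), applied to a kernel which goes back to~\cite{fh}.

\begin{lem}\label{lem-speed}
For all $t\ge0$, we have $\EE[\psi(d(X_0,X_t))]\le2\kappa gt/n$.
\end{lem}
\begin{proof}
For $\alpha>0$ and points $z,w$ of the Poincar\'e disk,
\[
e^{-\alpha\psi(d(z,w))}=(1-|z|^2)^\alpha(1-|w|^2)^\alpha(1-z\bar w)^{-\alpha}(1-\bar zw)^{-\alpha}.
\]
This kernel is positive definite, since $(1-\zeta)^{-\alpha}$ has non-negative Taylor coefficients. It is also invariant under isometries. So it equals $\la\Psi(z),\Psi(w)\ra$ for a map $\Psi$ from $\HH^2$ to the unit sphere of a Hilbert space $\mathcal H$, equivariant for a unitary representation of the deck group of $\Sigma$.

Draw each edge of $G$ as a shortest geodesic in $\Sigma$, and lift the network and the chain to $\HH^2$. Equip the equivariant maps from the lifted vertex set to $\mathcal H$ with the inner product $\frac1n\sum_{x\in V}\la F(\wt x),F'(\wt x)\ra$. On this space the lifted Laplacian $\wt L$ is bounded, self-adjoint and non-negative. Hence
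\[
\EE\big[1-e^{-\alpha\psi(d(\wt X_0,\wt X_t))}\big]=\la\Psi,(1-e^{-t\wt L})\Psi\ra\le t\la\Psi,\wt L\Psi\ra=\frac{2t}n\sum_{xy\in E}c_{xy}\big(1-e^{-\alpha\psi(d(x,y))}\big).
\]
By condition~\ref{item-energy}, the right side is at most $2\alpha\kappa gt/n$. Divide by $\alpha$, let $\alpha\to0$ using Fatou's lemma, and note that $d(X_0,X_t)\le d(\wt X_0,\wt X_t)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm-mix}]
Let $g$ be large and $t\le t_*$. We will find a set $\mathcal A\subset V\times V$ such that
\begin{equation}\label{eqn-test}
(\mu\otimes\mu)(\mathcal A)=o_g(1)\qquad\text{and}\qquad\PP[(X_0,X_t)\notin\mathcal A]\le t/t_*+o_g(1).
\end{equation}
Then the total variation distance at time $t$, averaged over the starting point, is at least $1-t/t_*-o_g(1)$, which proves the bound.

By the spectral theorem, $\EE|f(X_t)-f(X_0)|^2\le2t\cE(f)/n$ for every $f$. So by condition~\ref{item-cutoff} and the assumption $n\ge g$, we can take $s=C(\log g)/g$ such that $1/n\le s$ and
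\begin{equation}\label{eqn-cross}
\EE|f_{z,\rho}(X_t)-f_{z,\rho}(X_0)|^2\le s,\qquad\forall z\in\Sigma,\ \rho\in(0,1].
\end{equation}
Set
\[
r=\log g-3\log\log g,\qquad\beta=(\log g)^2/g,\qquad\delta=s^{1/4}.
\]Using a maximal $1$-separated subset of $\Sigma$, partition $V$ into \emph{cells}, each contained in the unit ball around one point of this subset. By comparison with $\HH^2$, a ball of radius $r'$ meets at most $Ce^{r'}$ cells. Call a cell \emph{heavy} if its mass exceeds $\beta$, and \emph{light} otherwise.

We refine the partition as follows. Whenever a part $U$ has mass greater than $\delta$, take $z$ and $\rho$ from Lemma~\ref{lem-split}. For $\rho'$ uniform in $[\rho,2\rho]$, the probability that $B(z,\rho')$ contains exactly one of $X_0$ and $X_t$ is
\[
\EE|f_{z,\rho}(X_t)-f_{z,\rho}(X_0)|\le\sqrt s.
\]
Fix a value of $\rho'\in[\rho,2\rho]$ for which this bound holds, and split $U$ using $B(z,\rho')$. Both new parts have mass at least $b\delta$. So after at most $1/(b\delta)$ steps all parts have mass at most $\delta$. Call two vertices \emph{separated} if one of the chosen balls contains exactly one of them.

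Let $\mathcal A$ be the set of pairs $(x,y)$ such that either
\begin{itemize}
\item $d(x,y)\le r$ and $y$ lies in a light cell, or
\item $d(x,y)\le3$ and $x$ and $y$ are not separated.
\end{itemize}
Fix $x$. The vertices $y$ of the first kind have total mass at most $Ce^r\beta$. Those of the second kind lie in at most $C$ cells, and in only one part of each cell, so they have mass at most $C\delta$. This gives the first half of~\eqref{eqn-test}.

If $(X_0,X_t)\notin\mathcal A$, then one of the following three events occurs.
\begin{itemize}
\item $d(X_0,X_t)>r$. By Lemma~\ref{lem-speed} and Markov's inequality, this has probability at most $(t/t_*)(\log g)/(r-2)$.
\item $X_t$ lies in a heavy cell and $d(X_0,X_t)>3$. There are at most $1/\beta$ heavy cells. Applying~\eqref{eqn-cross} with $\rho=1$ to each of them bounds the probability by $s/\beta$.
\item $X_0$ and $X_t$ are separated. This has probability at most $\sqrt s/(b\delta)$.
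\end{itemize}
Adding the three bounds gives the second half of~\eqref{eqn-test}.
\end{proof}

\subsection{Extremal graphs}\label{sec-extremal}

The examples use the triangular lattice to approximate the Dirichlet energy of a surface of constant curvature, and dangling paths to approximate its area measure.

\subsubsection{The construction}

Let $\Sigma$ be one of the following surfaces, tiled by congruent equilateral triangles with $D$ tiles at each vertex.
\begin{enumerate}
\item The unit sphere with the icosahedral tiling, so that $D=5$.
\item A connected cover of degree $g-1$ of the Bolza surface, with the lift of its regular tiling by $16$ triangles, so that $D=8$.
\end{enumerate}
The Bolza surface has genus two and first eigenvalue greater than $3$~\cite{su}. So in the second case $\Sigma$ has genus $g$, and by Theorem~\ref{thm-covers} we can arrange that $\lambda_1(\Sigma)\ge1/4-o_g(1)$. Write $|\Sigma|$ for the area of $\Sigma$ and $|Q|$ for the area of a subset $Q$.

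Map each tile conformally onto a Euclidean equilateral triangle. By symmetry these maps fit together, and they give a flat cone metric conformal to the metric of $\Sigma$. Let $M$ be a large integer and $k=\lceil\log M\rceil$. In the flat metric, divide each tile into $M^2$ equilateral \emph{blocks}, and divide each block into $k^2$ equilateral triangles. Near a vertex of the tiling the flat coordinate is $z^{D/6}$, where $z$ is a conformal coordinate. So every block $Q$ satisfies
\[
C^{-1}M^{-12/5}\le|Q|\le CM^{-3/2}.
\]

We modify the fine triangulation as follows. In each block, delete one edge whose endpoints are interior to the block. If $D=8$, also delete two opposite edges at each vertex of the tiling. Assign every vertex to a block which contains it. Finally, attach a path to one endpoint of the edge deleted from the interior of $Q$, and assign the vertices of this path to $Q$. Choose its length so that $Q$ receives $\lceil M^{5/2}|Q|\rceil$ vertices in total. The result is a simple graph $G_M$ of maximum degree six embedded in $\Sigma$.

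We give each of the $n$ vertices of $G_M$ the mass $|\Sigma|/n$, and write $\|\cdot\|_p$ both for the resulting norms and for the norms of $L^p(\Sigma)$. Split each block into sets of equal area, one for each vertex assigned to it. For a function $f$ on $G_M$, let $Jf$ be the corresponding step function on $\Sigma$. Then $\|Jf\|_p=(1+o(1))\|f\|_p$ as $M\to\infty$, uniformly in $f$. Let $\wt f$ be the piecewise linear interpolation of $f$ on the fine triangulation. The following convergence is of the usual finite element type.

\begin{lem}\label{lem-mosco}
Fix $\Sigma$ and let $M\to\infty$.
\begin{enumerate}
\item We have $\|\nabla\wt f\|_2^2\le C\cE(f)$. For large $M$, we have $\|Jf-\wt f\|_p\le M^{-1/5}\cE(f)^{1/2}$ for $p=1,2$.\label{item-close}
\item If $\|f_M\|_2$ and $\cE(f_M)$ are bounded, then a subsequence of $Jf_M$ converges in $L^2$ to some $u\in H^1(\Sigma)$, and $\|\nabla u\|_2^2\le\liminf\sqrt{12}\,\cE(f_M)$ along this subsequence.\label{item-liminf}
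\item For each $u\in H^1(\Sigma)$ there are $f_M$ with $Jf_M\to u$ in $L^2$ and $\limsup\sqrt{12}\,\cE(f_M)\le\|\nabla u\|_2^2$.\label{item-limsup}
\end{enumerate}
\end{lem}
\begin{proof}
The Dirichlet integral is conformally invariant, so we may compute it in the flat metric. On an equilateral triangle, the Dirichlet integral of a linear function is $1/\sqrt{12}$ times the sum of the squared increments along the three sides. Let $B_M$ be the union of the triangles with a deleted side. Each edge lies in two triangles and has conductance $1/6$, so
\begin{equation}\label{eqn-fem}
\int_{\Sigma\setminus B_M}|\nabla\wt f|^2\le\sqrt{12}\,\cE(f).
\end{equation}
The endpoints of each deleted edge are joined by the other two sides of a triangle. This gives the first bound in assertion~\ref{item-close}.

The vertices lying in or assigned to a block $Q$ span a connected subgraph with at most $CM$ vertices. So on $Q$ the function $|Jf-\wt f|^2$ is at most $CM$ times the energy of $f$ on this subgraph. Summing over the blocks gives $\|Jf-\wt f\|_2^2\le CM^{-1/2}\cE(f)$, which implies the second bound.

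In assertion~\ref{item-liminf}, the functions $\wt f_M$ are bounded in $H^1(\Sigma)$. A subsequence therefore converges to some $u$, weakly in $H^1$ and strongly in $L^2$. The area of $B_M$ tends to zero, so $\mathbf 1_{\Sigma\setminus B_M}\nabla\wt f_M$ also converges weakly to $\nabla u$. Now apply~\eqref{eqn-fem} and assertion~\ref{item-close}.

For assertion~\ref{item-limsup}, by density it suffices to treat smooth functions $u$ which are constant near each vertex of the tiling. Restrict $u$ to the fine triangulation and extend it to be constant along each attached path.
\end{proof}

\subsubsection{Proofs of the sharpness statements}

\begin{proof}[Proof of sharpness in Theorems~\ref{thm-planar} and~\ref{thm-gap}]
Let $f_M$ be an eigenfunction for $\lambda(G_M)$ with mean zero and $\|f_M\|_2=1$, so that $\cE(f_M)=n\lambda(G_M)/|\Sigma|$. By assertion~\ref{item-liminf} of Lemma~\ref{lem-mosco},
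\[
\liminf_{M\to\infty}n\lambda(G_M)\ge\frac{\lambda_1(\Sigma)|\Sigma|}{\sqrt{12}}.
\]
The right side equals $8\pi/\sqrt{12}=4\kappa$ for the sphere. In genus $g$ it is at least $(1-o_g(1))\pi g/\sqrt{12}$.
\end{proof}

\begin{proof}[Proof of sharpness in Theorem~\ref{thm-mix}]
Let $\Sigma$ be the surface of genus $g$. We measure time by a parameter $\tau$, where
\begin{equation}\label{eqn-time}
t=\frac{\sqrt{12}\,n\tau}{|\Sigma|}=\frac{n\tau}{2\kappa(g-1)}.
\end{equation}
In this parametrization the chain on $G_M$ has Dirichlet form $\sqrt{12}\,\cE$. Let $f_\tau$ be its density at time $\tau$, started from an arbitrary vertex, so that $\|f_\tau\|_1=1$.

We first bound $U(\tau):=\|f_\tau\|_2^2$ by Nash's method. The injectivity radius of $\Sigma$ is bounded below uniformly in $g$. So the local Nash inequality
\[
\|u\|_2^4\le C\big(\|\nabla u\|_2^2+\|u\|_2^2\big)\|u\|_1^2
\]
holds on $\Sigma$ with a universal constant. Put $\eta=M^{-1/5}$ and $H=\cE(f_\tau)+U$, and let $M$ be large. Either $\eta^2H\ge U/16$, or assertion~\ref{item-close} of Lemma~\ref{lem-mosco} and the Nash inequality for $\wt f_\tau$ give $U^2\le CH(1+\eta^2H)$. In both cases $H\ge C^{-1}\min\{U^2,U/\eta\}$. Hence
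\[
U'(\tau)=-2\sqrt{12}\,\cE(f_\tau)\le CU-C^{-1}\min\{U^2,U/\eta\}.
\]
Since $U(0)=n/|\Sigma|$, the function $U$ falls below $1/\eta$ by time $C\eta\log n=o(1)$, and then $U(1)\le C$. By the spectral theorem, $\cE(f_2)\le C$ as well.

Now take any sequence of starting vertices. By Lemma~\ref{lem-mosco}, along a subsequence $Jf_2$ converges in $L^2$ to a probability density $u$ with $\|u\|_2\le C$. The same lemma shows that the forms $\sqrt{12}\,\cE$ converge to the Dirichlet integral in the sense of Mosco. This implies strong convergence of the semigroups~\cite{ks}. So for each fixed $\tau$ we have $Jf_{2+\tau}\to P_\tau u$ in $L^2$, where $P_\tau$ is the heat semigroup of $\Sigma$.

We estimate $P_\tau u$ as in~\cite{gk}. Let $A_\rho$ be the operator which averages over circles of radius $\rho$ in the universal cover. Then $P_\tau=\EE[A_{\rho_\tau}]$, where $\rho_\tau$ is the distance traveled by Brownian motion on $\HH^2$ with generator the Laplacian. Recall that $\rho_\tau/\tau\to1$ in probability. Write $\min\{\lambda_1(\Sigma),1/4\}=\sigma(1-\sigma)$ with $\sigma\le1/2$, so that $\sigma=1/2-o_g(1)$. By the standard bound on spherical functions, $A_\rho$ has norm at most $C(1+\rho)e^{-\sigma\rho}$ on the mean-zero subspace of $L^2(\Sigma)$.

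Fix $\delta>0$ and take $\tau=(1+2\delta)\log g$ and $r=(1+\delta)\log g$. By Cauchy--Schwarz,
\[
\big\|P_\tau u-|\Sigma|^{-1}\big\|_1\le2\,\PP[\rho_\tau<r]+C\sqrt g\,\sup_{\rho\ge r}(1+\rho)e^{-\sigma\rho}=o_g(1).
\]
By~\eqref{eqn-time}, it follows that $\tmix(\ep)\le(1+3\delta)t_*$ for $G_M$ whenever $g$ is large in terms of $\delta$ and $\ep$, and $M$ is large in terms of $g$. Since $\delta$ is arbitrary, this completes the proof.
\end{proof}

\section{Open questions}\label{sec-questions}

Our extremal graphs have maximum degree six. We do not know the best constant for unweighted graphs of other degrees.

\begin{ques}
For fixed $\Delta\ne6$, what is the limit superior of $n\lambda$ over planar graphs of maximum degree $\Delta$? Is the hexagonal lattice extremal for $\Delta=3$?
\end{ques}

Let $\Lambda_1(g)$ be the supremum of $\lambda_1(\Sigma)|\Sigma|$ over all Riemannian metrics on the closed orientable surface of genus $g$. Hersch's theorem says that $\Lambda_1(0)=8\pi$, so the constant in Theorem~\ref{thm-planar} is $\Lambda_1(0)/\sqrt{12}$.

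\begin{ques}
For fixed $g\ge1$, is the limit superior of $n\lambda$ as $n\to\infty$, over networks of genus at most $g$, equal to $\Lambda_1(g)/\sqrt{12}$?
\end{ques}

The factor $1-\ep$ in Theorem~\ref{thm-mix} comes from applying Markov's inequality to a stationary chain. One might avoid it by making use of the worst starting point.

\begin{ques}
For fixed small $\ep$, can the factor $1-\ep$ in Theorem~\ref{thm-mix} be replaced by $1$?
\end{ques}

\end{document}
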